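# Instability and breaking of periodic wave trains along the magnetic field in a collision-free plasma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time evolution of the exact periodic wave trains that travel along the magnetic field in a cold, quasi-neutral plasma. Short density ripples carried through such a train obey a linear Floquet system. For every dnoidal wave with electron Alfvén Mach number $M^*\le1/\sqrt3$, whatever its elliptic modulus, we prove that a ripple is amplified by at least $e^{\pi}$ per period. At every Mach number and mass ratio, we prove instability of the trains near the solitary limit and near the constant-amplitude limit. An explicit criterion also covers nonzero angular momentum flux. We then show that the instability can run to wave breaking in the full nonlinear equations: there are perturbations, arbitrarily small in any prescribed Sobolev norm, that make the density infinite in finite time.

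## I. Introduction

Exact nonlinear waves in a cold magnetized plasma go back to Adlam and Allen [1], who treated propagation across the field, and to Montgomery [2] and Saffman [3], who treated propagation along it. The parallel waves later reappeared as whistler oscillitons [4,5]. Webb *et al.* [6] classified them through a Hamiltonian formulation and elliptic integrals.

More recently, Abbas *et al.* [7] reduced the problem to a Duffing oscillator. For vanishing angular momentum flux $L$, they obtained a family of dnoidal wave trains in closed form, and they computed a train with $L\ne0$ numerically. They left the dynamical stability of these solutions as an open problem.

The stability results known to us concern other regimes. Monochromatic circularly polarized waves undergo parametric decay [8,9]. Modulations of whistlers have been analyzed in weakly nonlinear approximations [10]. For a purely transverse field, Bae, Choi and Kwon [11] proved that the density blows up when the data contain a sufficiently deep density depletion or a sufficiently negative velocity gradient. We know of no stability theorem for the fully nonlinear modulated trains of Ref. [7].

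The present work proves that large families of these trains, including every periodic example displayed in Ref. [7], are unstable, and that arbitrarily small perturbations can make them break. We draw on three established techniques: short-wavelength stability analysis [12], growing indefinite quadratic forms [13], and the Lyapunov–Perron construction [14]. The result does not cover the entire family. For $M^*>1/\sqrt3$, dnoidal waves of intermediate modulus remain undecided.

Section II sets up the equations and states the result. Section III proves the growth of ripples, and Section IV proves breaking. Section V collects conclusions and open questions. The Appendix gives the criterion for general $L$.

## II. Basic equations of motion

### A. Normalized equations

We start from the units of Ref. [7], with mass ratio $\alpha=m_e/m_i\in(0,1)$. Put $\mathcal B=B_y+iB_z$ and $v_s=v_{sy}+iv_{sz}$ for $s=e,i$. Let $\mathcal E=E_y+iE_z+iv_x\mathcal B$. The transverse electric field vanishes for the steady waves in their own frame, but Faraday's law requires it for unsteady motion.

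In terms of the time $t_0$ and the mass coordinate $m_0$, defined by $dm_0=n\,dx-nv_x\,dt_0$, the cold quasi-neutral equations are

$$
\begin{aligned}
\partial_{t_0}v_e&=-\mathcal E+iv_e, & \partial_{t_0}v_i&=\alpha(\mathcal E-iv_i),\\
v_i-v_e&=i(1+\alpha)\partial_{m_0}\mathcal B, & \partial_{m_0}\mathcal E&=i\partial_{t_0}(\mathcal B/n),\\
\partial_{t_0}(1/n)&=\partial_{m_0}v_x, & \partial_{t_0}v_x&=-\tfrac{\alpha}{2}\partial_{m_0}|\mathcal B|^2 .
\end{aligned}\tag{1}
$$

Introduce the constants

$$
G=\frac{1+\alpha}{2},\quad h=\frac{1-\alpha}{1+\alpha},\quad N=1+h^2,\quad \omega_e=1+h,\quad\omega_i=h-1,\quad a_s=\frac{|\omega_s|}{2}.
$$

For a wave with mass flux $nv_x=M^*$, rescale

$$
t=Gt_0,\qquad m=\frac{Gm_0}{M^*},\qquad R=\frac{M^{*2}}{G^2n},\qquad B=\frac{\sqrt\alpha}{G}\mathcal B .
$$

Set $Q_e=a_eRB-ic_0\partial_mv_e$ and $Q_i=a_iRB+ic_0\partial_mv_i$, with $c_0=\sqrt\alpha M^*/(2G^3)$. Eliminating $\mathcal E$ and $v_x$ from Eqs. (1) gives

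$$
\begin{aligned}
R_{tt}&=-|B_m|^2-\operatorname{Re}\big[\bar B(RB-Q_e-Q_i)\big],\\
\partial_tQ_s&=i\omega_s(Q_s-a_sRB),\\
RB-B_{mm}&=Q_e+Q_i .
\end{aligned}\tag{2}
$$

The state is $\mathbf U=(R,R_t,Q_e,Q_i)$, and the last equation determines $B$. Infinite density corresponds to $R=0$.

### B. Wave trains in the co-travelling frame

The waves of Ref. [7], whose transverse momentum fluxes vanish, depend only on $\tau=m+t$. A prime denotes $d/d\tau$. They satisfy

$$
P(\partial_\tau)B=RB,\qquad R=E-\tfrac12|B|^2,\qquad P(z)=(z-i\omega_e)(z-i\omega_i),\tag{3}
$$

where $E=M^{*2}/G^2$. Writing $B=e^{ih\tau}b$, $I=|b|^2$ and $\lambda^2=E-1$, we obtain

$$
b''=(\lambda^2-I/2)\,b .\tag{4}
$$

Our $\lambda$ is that of Ref. [7] divided by $G$. The range $0<\lambda<1$ corresponds, for small $\alpha$, to the interval $0.5<M^*<0.707$ considered there.

Equation (4) conserves $H=\frac12|b'|^2-\frac12\lambda^2I+\frac18I^2$ and $\ell=\operatorname{Im}(\bar bb')=-\alpha L/G^3$. Hence

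$$
I'^2=-I^3+4\lambda^2I^2+8HI-4\ell^2 .
$$

If $I_0\le0\le I_-\le I_+$ are the roots of this cubic, then

$$
I=I_-+(I_+-I_-)\operatorname{cn}^2(a\tau,k),\qquad a^2=\frac{I_+-I_0}{4},\qquad k^2=\frac{I_+-I_-}{I_+-I_0}.\tag{5}
$$

The phase follows from $(\arg b)'=\ell/I$. Integrability for all $L$ is known [6], and Eq. (5) serves only to fix notation.

A *wave train* is such a solution with $k<1$ and $R>0$. With $T=2K(k)/a$, it obeys $B(\tau+T)=e^{i\Theta}B(\tau)$ for some constant $\Theta$. The dnoidal waves of Ref. [7] are those with $I_0=0$:

$$
b=2a\operatorname{dn}(a\tau,k),\qquad a^2=\frac{\lambda^2}{2-k^2},\qquad\int_0^Tb\,d\tau=2\pi .\tag{6}
$$

As $k\to1$ they tend to the solitary wave $b=2\lambda\operatorname{sech}\lambda\tau$.

### C. Density ripples and the main result

By the last of Eqs. (2), a perturbation of $B$ is two derivatives smoother than the perturbation of $\mathbf U$ that produces it. Let us linearize and omit the perturbation of $B$; Section IV restores it. The perturbations $\chi$ of $R$ and $q_s$ of $Q_s$ then obey, for each $m$,

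$$
\chi''=-|B|^2\chi+\operatorname{Re}[\bar B(q_e+q_i)],\qquad q_s'=i\omega_s(q_s-a_sB\chi).\tag{7}
$$

Let $\bar s$ denote the other species. The invertible substitution $q_s=-i\omega_sa_s(Y'-i\omega_{\bar s}Y)$ turns this system into

$$
\chi''+\operatorname{Re}(\bar BY'')=0,\qquad P(\partial_\tau)Y=B\chi .\tag{8}
$$

Its monodromy matrix is the real $6\times6$ propagator over one period, followed by the rotation $Y\mapsto e^{-i\Theta}Y$. We denote the spectral radius of this matrix by $\rho$.

When $b$ is real, Eq. (8) has solutions $Y=e^{ih\tau}y$ with $y$ real, where

$$
\chi''+b^2\chi=Nby,\qquad y''+y=b\chi .\tag{9}
$$

In the nonlinear problem we consider states with the periodicity of the wave: $R$ has period $T$ in $m$, and $Q_s(m+T)=e^{i\Theta}Q_s(m)$. The Sobolev norm $H^j$ over one period is written $\|\cdot\|_j$, and the wave itself is written $\mathbf U_*$.

**Theorem.** *Let $0<\alpha<1$. Then $\rho>1$ for each of the following wave trains:*

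1. *every dnoidal wave with $M^*\le1/\sqrt3$ and $0\le k<1$, in which case $\rho\ge e^\pi$;*
2. *for any $0<\lambda<1$, every train with $(I_+,I_-,I_0)$ sufficiently close to the solitary value $(4\lambda^2,0,0)$;*
3. *every train with constant $|B|$ and nonconstant $B$, and every train sufficiently close to one of these;*
4. *every train, with any $L$, that satisfies inequality (A2).*

*Whenever $\rho>1$, the following holds for each integer $j\ge2$ and each $0<\Gamma<T^{-1}\ln\rho$. Equations (1) have a solution with finite positive density on an interval $-\infty<t<t_*$, with $t_*$ finite, such that*

$$
\|\mathbf U(t)-\mathbf U_*(t)\|_j\le Ce^{\Gamma t},\qquad \max n\to\infty\quad\text{as }t\to t_* .
$$

*In particular, for every small $\varepsilon$, some data within $\varepsilon$ of the wave in $H^j$ break within a time $\Gamma^{-1}\ln(1/\varepsilon)+O(1)$.*

Case 1 extends well beyond weak nonlinearity. In a hydrogen plasma it includes density contrasts close to two and transverse fields up to about 25 times the longitudinal field.

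## III. Growth of density ripples

### A. A quadratic-form criterion

Suppose that a solution of the ripple equations is described by a scalar $\xi$, its derivative $d=\xi'$, and a real vector $X$. Suppose also that

$$
W:=Ad+c\cdot X,\qquad W'=f\xi+\varphi\cdot X,\qquad (|X|^2)'\le2\Delta|X|^2+2X\cdot J(cd+\varphi\xi).\tag{10}
$$

Here $A>0$, the vectors $c$ and $\varphi$ are parallel, and $J$ is orthogonal and antisymmetric. We assume that the form $\mathcal Q=2W\xi-|X|^2$ is invariant under the combined shift by $T$ and rotation by $\Theta$.

Put $\gamma_0=|c|^2/(2A)$. We claim that if a continuous $T$-periodic function $\gamma$ satisfies

$$
\gamma>\Delta+\gamma_0,\qquad \frac fA\ge2\gamma^2+\frac{|\varphi|^2}{2A(\gamma-\Delta-\gamma_0)},\tag{11}
$$

then

$$
\rho\ge\exp\int_0^T\gamma\,d\tau .\tag{12}
$$

To prove this, set $e=d-\gamma\xi$, $p=ce+\varphi\xi$ and $q=\gamma c\xi$. Equations (10) give

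$$
\mathcal Q'-2\gamma\mathcal Q\ge2Ae^2+2(f-A\gamma^2)\xi^2+2X\cdot[(p-q)-J(p+q)]+2(\gamma-\Delta)|X|^2 .
$$

Since $p$ and $q$ are parallel, the bracket has squared length $2|p|^2+2|q|^2$. The last two terms are therefore at least $-(|p|^2+|q|^2)/(\gamma-\Delta)$. The Cauchy–Schwarz inequality and $\gamma_0<\gamma-\Delta$ give

$$
\frac{|p|^2}{\gamma-\Delta}\le2Ae^2+\frac{|\varphi|^2\xi^2}{\gamma-\Delta-\gamma_0},\qquad\frac{|q|^2}{\gamma-\Delta}\le2A\gamma^2\xi^2 .
$$

Thus Eq. (11) implies $\mathcal Q'\ge2\gamma\mathcal Q$. For data with $\mathcal Q>0$, such as $X=0$ and $\xi=d=1$, the form grows by at least $\exp(2\int_0^T\gamma\,d\tau)$ in every period. This proves Eq. (12).

### B. Dnoidal waves of arbitrary modulus

Let $M^*\le1/\sqrt3$. Since $NG^2=(1+\alpha^2)/2\ge1/2$, we have $E\le2N/3$. Consequently,

$$
\lambda^2\le\tfrac13,\qquad 0\le\vartheta:=N-\tfrac32E\le\tfrac12(1-3\lambda^2).
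$$

The wave (6) also satisfies $0<b\le2\lambda$ and $|b'|\le\lambda b$.

With $z=(\chi,\sqrt N\,y)$, Eq. (9) becomes

$$
z''+\mathcal Vz=0,\qquad\mathcal V=\begin{pmatrix}I&-\sqrt N\,b\\-\sqrt N\,b&1\end{pmatrix}.
$$

We decompose $z=\xi z_1+\eta\hat n$, where

$$
z_1=(E,\sqrt N\,b),\qquad A=|z_1|^2=E^2+NI,\qquad\hat n=\frac{(-\sqrt N\,b,E)}{\sqrt A}.
$$

The direction of $z_1$ turns at the rate $\psi'=\sqrt N\,Eb'/A$. Equation (4) gives

$$
F:=-(z_1''+\mathcal Vz_1)=I\left(N-E,\tfrac12\sqrt N\,b\right).
$$

Its components are

$$
f:=F\cdot z_1=\tfrac12AI+EI\vartheta,\qquad F_\perp:=F\cdot\hat n=-\frac{\sqrt N\,bI\vartheta}{\sqrt A}.
$$

For $W=z_1\cdot z'-z_1'\cdot z$ and $\Omega^2=\hat n\cdot\mathcal V\hat n$, direct substitution yields

$$
\begin{gathered}
W=Ad-2\sqrt A\,\psi'\eta,\qquad W'=f\xi+F_\perp\eta,\\
\eta''+(\Omega^2-\psi'^2)\eta=-2\sqrt A\,\psi'd+F_\perp\xi .
\end{gathered}
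$$

Take $X=(\sqrt\Omega\,\eta,\ \eta'/\sqrt\Omega)$. Then Eq. (10) holds with $J$ the quarter turn and

$$
c=\left(-\frac{2\sqrt A\,\psi'}{\sqrt\Omega},0\right),\quad\varphi=\left(\frac{F_\perp}{\sqrt\Omega},0\right),\quad\gamma_0=\frac{2\psi'^2}{\Omega},\quad\Delta^2=\left(\frac{\Omega'}{2\Omega}\right)^2+\frac{\gamma_0^2}{16}.
$$

To bound these coefficients, put $\sigma=NI/E^2$. We have $\sigma\le8\lambda^2/(1+\lambda^2)^2\le3/2$, and

$$
\Omega^2=\frac{1+2E\sigma+E^2\sigma^2/N}{1+\sigma}.
$$

At $\sigma=-1$ the numerator is at most $1-4E/3<0$. Hence $\Omega^2$ is increasing and concave for $\sigma\ge0$. It starts from $1$ with slope $\kappa=2E-1\le5/3$, so

$$
\frac{\sigma\,\partial_\sigma\Omega^2}{\Omega^2}\le1-\frac1{\Omega^2}\le\frac{\kappa\sigma}{1+\kappa\sigma}\le\frac{\sqrt{\kappa\sigma}}2 .
$$

We now use $N\le2$, $\lambda/E\le\sqrt3/4$, $\lambda^2/E\le1/4$ and $\sqrt\sigma/(1+\sigma)^2\le3\sqrt3/16$. They give

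$$
\left|\frac{\Omega'}{2\Omega}\right|\le\frac{\lambda\sqrt{\kappa N}}{4E}\,b\le0.198\,b,\qquad
\gamma_0\le\frac{2\sqrt N\lambda^2}{E}\frac{\sqrt\sigma}{(1+\sigma)^2}\,b\le0.230\,b .
$$

It follows that $\Delta\le0.207\,b$.

Choose $\gamma=b/2$. Then $\gamma-\Delta-\gamma_0\ge0.06\,b$ and $f/A-2\gamma^2=EI\vartheta/A$. The second inequality in Eq. (11) therefore holds provided

$$
\frac{b\vartheta}{2E}\cdot\frac{\sigma}{(1+\sigma)\Omega}\le0.06 .
$$

The first factor is at most $\frac12\lambda(1-3\lambda^2)\le1/9$. The second is at most $\sigma/\sqrt{(1+\sigma)(1+2\sigma)}\le1/2$. Their product is at most $1/18<0.06$.

Equations (6) and (12) now give $\rho\ge e^\pi$, which proves case 1.

### C. Wave trains near the solitary limit

We first examine the passage of a ripple through one solitary wave $b=2\lambda\operatorname{sech}\lambda\tau$, with $0<\lambda<1$. Consider the solution of Eq. (9) with $(\chi,\chi',y,y')\to(E,0,0,0)$ as $\tau\to-\infty$. We shall show that

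$$
\chi'(+\infty)>0 .\tag{13}
$$

Put $\mu=b'/b$, so that $\mu'=-I/4$, and define

$$
\zeta=y/b,\qquad r=\zeta',\qquad U=\chi'+Ir+\mu I\zeta .
$$

Equations (4) and (9) give

$$
\chi=R\zeta+r'+2\mu r,\qquad r''+2\mu r'+Er=U,\qquad U'=(h^2+\mu^2)I\zeta+\mu Ir .\tag{14}
$$

As $\tau\to-\infty$, integration of Eq. (9) gives $\chi=E+O(I)$, $\chi'=O(I)$, $y=b+O(b^3)$ and $y'=b'+O(b^3)$. Equation (14) then yields

$$
U=\frac{h^2+\lambda^2}{2\lambda}I+O(I^2),\qquad r=\frac{U}{8\lambda^2+E}+O(I^2).
$$

In particular, $r>0$ near $-\infty$.

Introduce

$$
G_1=2Ur-r'^2-Er^2,\qquad G_2=2N\zeta\chi-\chi^2-\chi'^2/I .
$$

Their limits at $-\infty$ are $0$ and $E(2N-E)>0$, and

$$
G_1'=2U'r+4\mu r'^2,\qquad G_2'=2Nr\chi+2\mu\chi'^2/I .
$$

For $\tau\le0$ we have $\mu\ge0$. As long as $r>0$, Eq. (14) gives $U'>0$, and hence $G_1>0$. This rules out a first zero of $r$, where $G_1=-r'^2\le0$. In the same way, $G_2$ stays positive and rules out a first zero of $\chi$. Thus $r,\chi,G_1,G_2$ are positive on $(-\infty,0]$.

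Now evaluate everything at $\tau=0$, where $\mu=0$, $I=4\lambda^2$ and $R=1-\lambda^2$. Put $\theta=\chi/(N\zeta)$. From $G_2>0$,

$$
0<\theta<2,\qquad\chi'^2<I\chi^2(2-\theta)/\theta .
$$

Suppose that $z\cdot z'=\chi\chi'+NI\zeta r\le0$. Then $Ir\le-\theta\chi'$, so

$$
Ir^2<\theta(2-\theta)\chi^2,\qquad U\le Ir(1-1/\theta).
$$

Since $G_1>0$ and $E\ge I/2$, we obtain

$$
r'^2<r^2\left[2I(1-1/\theta)-E\right]\le2Ir^2(3/4-1/\theta).\tag{15}
$$

This forces $\theta>4/3$. Because $\theta<2$, it also forces $E<I$, which means $\lambda^2>1/3$ and $R<2/3$. Therefore $r'=\chi-R\zeta>\chi/2$. Equation (15) becomes

$$
\tfrac14\chi^2<2(2-\theta)\left(\tfrac34\theta-1\right)\chi^2\le\tfrac16\chi^2,
$$

which is impossible. Hence $z\cdot z'>0$ at $\tau=0$.

The reflection $\tilde z(\tau)=z(-\tau)$ is also a solution, so $\tilde z\cdot z'-\tilde z'\cdot z$ is constant. Its values at $0$ and $+\infty$ are $2z\cdot z'|_{\tau=0}$ and $E\chi'(+\infty)$. This proves Eq. (13).

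We turn to wave trains with $(I_+,I_-,I_0)\to(4\lambda^2,0,0)$, normalized by $b(0)>0$. Their periods diverge, and their profiles converge locally uniformly to the solitary wave. We have $\operatorname{cn}u\le\operatorname{sech}u$ on $[0,K]$, and $I_-\le4a^2(1-k^2)=O(e^{-2K})$. Equation (5) therefore gives the uniform bound $|B|\le Ce^{-a|\tau|}$ for $|\tau|\le T/2$.

Write Eq. (8) as a first-order system for $(\chi,\chi',Y,Y')$. Its matrix is $\mathcal A_0+O(|B|)$, where $\mathcal A_0$ describes $\chi''=0$ and $P(\partial_\tau)Y=0$. All entries of $e^{\mathcal A_0\tau}$ are bounded, except for the $(1,2)$ entry, which equals $\tau$.

Write the propagator from $-T/2$ to $T/2$ as $e^{\mathcal A_0T/2}S_Te^{\mathcal A_0T/2}$. By the exponential bound and dominated convergence, $S_T$ tends to the scattering matrix of the solitary wave. The rotation by $\Theta$ commutes with $\mathcal A_0$ and fixes $\chi$ and $\chi'$. The trace of the monodromy matrix is thus

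$$
T(S_T)_{21}+O(1),\qquad (S_T)_{21}\to\chi'(+\infty)/E>0 .
$$

The trace eventually exceeds $6$, so $\rho>1$. This proves case 2.

### D. Wave trains of nearly constant amplitude

For $B=B_0e^{i\nu\tau}$ with $B_0\nu\ne0$, Eq. (3) gives $P(i\nu)=R>0$. The pair $\chi=e^{\gamma\tau}$, $Y=B\chi/P(\gamma+i\nu)$ solves Eq. (8) if

$$
\gamma^2+|B_0|^2\operatorname{Re}\frac{(\gamma+i\nu)^2}{P(\gamma+i\nu)}=0 .
$$

The left-hand side is continuous for $\gamma\ge0$. It equals $-|B_0|^2\nu^2/R$ at $\gamma=0$ and tends to $+\infty$, so it has a positive root. This is the short-wavelength end of the familiar decay instability [8,9].

The period and monodromy matrix depend continuously on the wave as $k\to0$. Hence $\rho>1$ persists for nearby trains, which proves case 3. Case 4 is proved in the Appendix.

## IV. Nonlinear evolution and wave breaking

Assume $\rho>1$. The idea is that a narrow ripple can have large height while being small in $L^2$, and that $L^2$ smallness suffices to control all nonlinear terms.

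### A. The perturbation equation

Put $V=\mathbf U-\mathbf U_*$ and $\beta=B-B_*$, and let $V_R,V_e,V_i$ be the $R,Q_e,Q_i$ components of $V$. Then

$$
(R_*-\partial_m^2)\beta=V_e+V_i-V_RB_*-V_R\beta .
$$

Since $R_*>0$ and $H^2\subset L^\infty$, this equation determines $\beta\in H^2$ as a smooth function of small $V\in H^0$. This remains true even if $R_*+V_R$ changes sign.

Sobolev embedding and interpolation give the product estimate

$$
\|uw\|_j\le C\left(\|u\|_j\|w\|_1+\|u\|_0\|w\|_{j+1}\right).
$$

For small $\|V\|_0$, it follows that $\|\beta\|_{j+2}\le C\|V\|_j$. The nonlinear part of $\beta$ is bounded in $H^{j+2}$ by $C\|V\|_0\|V\|_j$.

Every nonlinear term in Eq. (2) contains at most one factor of $V$; the other perturbation factors are $\beta$, $\beta_m$ or their conjugates. Consequently,

$$
V_t=\mathcal A(m+t)V+\mathcal K(t)V+\mathcal N(t,V),\qquad\|\mathcal N\|_j\le C\|V\|_0\|V\|_j .\tag{16}
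$$

Here $\mathcal A$ is the matrix of Eq. (7), and $\mathcal K(t)$ is bounded from $H^j$ to $H^{j+1}$. Equation (16) is a smooth ordinary differential equation near the origin of $H^0$.

Evolve for a time $T$ and rotate by $-\Theta$. By Duhamel's formula and Gronwall's inequality, the resulting map has the form

$$
V\mapsto\mathcal LV+\mathcal G(V),\qquad\mathcal L=\mathcal M+\mathcal C,\qquad\|\mathcal G(V)\|_j\le C\|V\|_0\|V\|_j .\tag{17}
$$

The operator $\mathcal M$ is multiplication by the monodromy matrix $\mathcal M(m)$ of Eq. (7) based at $\tau=m$. These matrices are all conjugate. The operator $\mathcal C$ gains one derivative and is therefore compact. The map $\mathcal G$ is smooth in $H^0$, with $D\mathcal G(0)=0$.

### B. Solutions that emerge from the wave

Away from the finitely many eigenvalues of $\mathcal M(0)$, the operator $\mathcal L-z$ is Fredholm of index zero. Its kernel consists of smooth functions, so its invertibility is independent of $j$. By the analytic Fredholm theorem, the spectrum of $\mathcal L$ is countable.

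Choose $\varrho\in(e^{\Gamma T},\rho)$ so that the circle $|z|=\varrho$ misses the spectra of $\mathcal L$ and $\mathcal M$. Let $\Pi$ and $\Pi_{\mathcal M}$ be their spectral projections for the exterior of this circle. The two resolvents differ by a compact operator, and hence so do these projections.

For $v\in\Pi H^j$ and integers $n\le0$, consider

$$
V_n=\mathcal L^nv+\sum_{l<n}\mathcal L^{n-1-l}(1-\Pi)\mathcal G(V_l)-\sum_{l=n}^{-1}\mathcal L^{n-1-l}\Pi\,\mathcal G(V_l).\tag{18}
$$

Put $[V]_j=\sup_{n\le0}\varrho^{-n}\|V_n\|_j$. The spectral gap and Eq. (17) bound the right-hand side in this norm by $C\|v\|_j+C[V]_0[V]_j$. The same bound holds with $j=0$.

If $\|v\|_0$ is small, the right-hand side therefore preserves the set

$$
[V]_0\le2C\|v\|_0,\qquad[V]_j\le2C\|v\|_j ,
$$

and is a contraction there in $[\,\cdot\,]_0$. The set is closed in that norm by weak lower semicontinuity. No smallness of $\|v\|_j$ is needed.

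The fixed point is an orbit of the map (17). It gives a solution of Eq. (2) for all $t\le0$, with

$$
\|V(t)\|_j\le C_ve^{\Gamma t},\qquad\|V(0)-v\|_0\le C\|v\|_0^2 .\tag{19}
$$

### C. Formation of infinite density

Let $w(\tau)$ be a nonzero real solution vector of Eq. (7) that starts in the range of $\Pi_{\mathcal M}(0)$. Then $w(m)$ lies in the range of $\Pi_{\mathcal M}(m)$ for every $m$.

Its component $\chi$ cannot vanish identically. Otherwise each $|q_s|$ would be constant, whereas $w$ decays as $\tau\to-\infty$. After a change of sign, we may assume $\chi(m_1)=-\chi_1<0$ at some point $m_1$.

Take a smooth bump $g\ge0$ with $\int g^2=1$, and define

$$
u_\epsilon(m)=\delta\,\epsilon^{-1/2}g\!\left(\frac{m-m_1}{\epsilon}\right)w(m),
$$

extended with the periodicity of the wave. We have $\Pi_{\mathcal M}u_\epsilon=u_\epsilon$ and $\|u_\epsilon\|_0=O(\delta)$. Moreover, $u_\epsilon$ tends weakly to zero as $\epsilon\to0$. Compactness of $\Pi-\Pi_{\mathcal M}$ gives $\|\Pi u_\epsilon-u_\epsilon\|_0\to0$.

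Use $v=\Pi u_\epsilon$ in Eq. (18). By Eq. (19),

$$
\|V(0)-u_\epsilon\|_0\le C\delta^2+o(1)\qquad(\epsilon\to0).
$$

On the support of the bump, the $R$ component of $u_\epsilon$ is nonpositive, and its $L^2$ norm tends to $\chi_1\delta$. The $L^2$ norm of $R_*$ on that support tends to zero. If $R$ were nonnegative there at $t=0$, we would obtain

$$
\chi_1\delta\le C\delta^2+o(1).
$$

This fails when we first choose $\delta$ small and then $\epsilon$ small.

Thus $R$ is negative somewhere at $t=0$. By Eq. (19), it is positive everywhere for sufficiently negative $t$. There is consequently a first time $t_*<0$ at which $\min R=0$, and $\max n\to\infty$ as $t\to t_*$.

It remains to recover a solution of Eqs. (1). We obtain $v_x$ from the last of those equations, and $\alpha v_e+v_i$ from

$$
\partial_{t_0}(\alpha v_e+v_i)=\alpha(1+\alpha)\partial_{m_0}\mathcal B .
$$

In both cases we integrate the deviation from the wave from $t=-\infty$, which converges by Eq. (19). Ampère's law gives $v_i-v_e$, and the electron equation defines $\mathcal E$.

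By Eq. (2), the continuity equation and the definitions of $Q_s$ are satisfied up to time-independent errors. These errors vanish at $t=-\infty$. The ion equation then follows from the momentum equation above, and Faraday's law follows from the equation for $Q_e$.

Finally, starting this solution at the time when $C_ve^{\Gamma t}=\varepsilon$ gives the stated bound on the breaking time. This completes the proof of the Theorem.

## V. Conclusions and Future Work

We have shown that the dnoidal trains of Ref. [7] are unstable for every elliptic modulus when $M^*\le1/\sqrt3$, with an amplification of at least $e^\pi\approx23$ per period. At every admissible Mach number, trains near either end of the family are also unstable, as are the trains with $L\ne0$ that satisfy Eq. (A2). In all these cases, arbitrarily small perturbations can drive the density to infinity, in a time logarithmic in their size. The argument uses the full equations (1), with no envelope approximation.

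Several questions remain open. For $M^*>1/\sqrt3$ we have not settled the intermediate moduli, and the neighborhoods in cases 2 and 3 are not quantified. By Section IV, breaking in the remaining dnoidal cases would follow from showing that the fourth-order system (9) has a Floquet multiplier outside the unit circle. We make no claim about the stability of the isolated solitary wave, or about waves with nonzero transverse momentum flux.

The singularity marks the failure of the cold quasi-neutral description. Pressure and charge separation will modify sufficiently short ripples, and their effect on the growth deserves a separate study.

## Appendix A: The $L\ne0$ case

The following argument applies to any wave train. Put $U_s=B'-i\omega_{\bar s}B$. Equation (3) and the identity $\sum_sa_s\omega_{\bar s}=0$ give

$$
U_s'=i\omega_sU_s+RB,\qquad\sum_sa_sU_s=B' .
$$

Set $\xi=\chi/R$, $d=\xi'$ and $p_s=Y'-i\omega_{\bar s}Y-U_s\xi$. Equation (8) implies

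$$
p_s'=i\omega_sp_s-U_sd,\qquad Y''=B''\xi+i\sum_sa_s\omega_sp_s .
$$

Using $R''=-|B'|^2-\operatorname{Re}(\bar BB'')$, we find

$$
(R^2d)'=R|B'|^2\xi-R\sum_sa_s\omega_s\operatorname{Re}(i\bar Bp_s),\qquad
\big[\operatorname{Re}(i\bar U_sp_s)\big]'=R\operatorname{Re}(i\bar Bp_s).
$$

Define $X_s=i\omega_sp_s/\sqrt2$ and $c_s=|\omega_s|U_s/\sqrt2$, regarded as vectors in $\mathbb R^4$. Then

$$
W=R^2d+c\cdot X,\qquad W'=R|B'|^2\xi,\qquad X_s'=i\omega_sX_s-i\operatorname{sgn}(\omega_s)c_sd .\tag{A1}
$$

This is Eq. (10) with $A=R^2$, $f=R|B'|^2$, $\Delta=0$ and $\varphi=0$. The choice $\gamma=|B'|/\sqrt{2R}$ satisfies Eq. (11) whenever

$$
2R^3|B'|^2>\Lambda^2\quad\text{for all }\tau,\qquad\Lambda=\frac12\sum_s\omega_s^2\,|B'-i\omega_{\bar s}B|^2 .\tag{A2}
$$

Equation (12) then proves case 4.

As an application, let $\alpha\le10^{-3}$, $H\le0$ and $0<\lambda\le0.27$, with $L$ arbitrary. Then $|b'|^2\le I(\lambda^2-I/4)$, so

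$$
(h-\lambda)|b|\le|B'|\le2\lambda+\lambda^2,\qquad R\ge1-\lambda^2 .
$$

It follows that $\Lambda\le2\left[|B'|^2+(1-h^2)I\right]\le2.02|B'|^2$, and hence

$$
\Lambda^2/|B'|^2<1.54<1.59<2R^3 .
$$

Thus (A2) holds. The $L=1$ train of Ref. [7] has $M^*=0.5164$, so that $\lambda<0.26$. Its effective energy is $\tilde W=-0.15$, so that $H=\alpha\tilde W/G^4<0$. It is therefore covered.
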